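\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}

\title{\textbf{A short proof that 2-step hypercomplex nilmanifolds have abelian Obata holonomy algebra}}
\author{Claude}
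\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrada, Barberis and Brienza proved that the Obata holonomy algebra of a 2-step hypercomplex nilmanifold is an abelian subalgebra of $\mathfrak{sl}(n,\HH)$ in which the product of any two elements vanishes. We give a short proof based on one commutator identity. It needs neither an explicit computation of the curvature nor the Ambrose--Singer theorem. Their results on flatness, $\HH$-solvability and trivial holonomy follow from the same argument, which also applies whenever some nonzero quaternion maps the commutator ideal into the center.
\end{abstract}

{\small\noindent\textbf{Mathematics Subject Classification:} 53C26, 53C29, 22E25.\\
\textbf{Keywords:} hypercomplex structure, nilmanifold, Obata connection, holonomy.}

\section{Introduction}

A hypercomplex manifold of dimension $4n$ has exactly one torsion-free connection for which its complex structures are parallel \cite{Ob}. The holonomy group of this connection, called the Obata connection, can be all of $\operatorname{GL}(n,\HH)$, as Soldatenkov showed for $\operatorname{SU}(3)$ \cite{Sol}. On a nilmanifold with an invariant hypercomplex structure it is contained in $\operatorname{SL}(n,\HH)$, by a theorem of Barberis, Dotti and Verbitsky \cite{BDV}.

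Much more is true in the 2-step case. Andrada, Barberis and Brienza found the first non-flat examples in this class, and proved that \emph{the holonomy algebra is always an abelian subalgebra of $\mathfrak{sl}(n,\HH)$, with $AB=0$ for any two of its elements} \cite[Theorem 6.1]{ABB}. They expand the curvature as a sum of eighteen iterated brackets and sort these into four types, each lying in a certain subspace $\h$ of the Lie algebra. A second calculation shows that the vector fields in $\h$ are parallel, and the Ambrose--Singer theorem for invariant connections completes the proof.

The purpose of this article is to prove their theorem without these calculations. We keep their idea that the values of the curvature are parallel vector fields, but we never expand the curvature in brackets. Instead we observe that the image of $\nabla_X$ lies in the quaternionic span of the image of
\[
T_X=\ad_{J_1X}-J_1\ad_X,
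\]
an operator which commutes with $J_1$. We apply this three times: when $X$ and $J_1X$ are both central, when $X$ is arbitrary, and when $X$ is central. It follows that each of $\nabla_X\nabla_Y$, $\nabla_Y\nabla_X$ and $\nabla_{[X,Y]}$ separately takes values in the parallel fields. The tangent bundle is then an extension of a flat bundle by one with a parallel frame, and the theorem follows. The complete proof consists of Lemma~\ref{lem:T}, Proposition~\ref{prop:values} and the final paragraph given under Theorem~\ref{thm:holonomy}.

The remaining statements are consequences. We recover the results of \cite{ABB} on flatness (Corollary~\ref{cor:flat}), $\HH$-solvability (Theorem~\ref{thm:solvable}) and trivial holonomy (Theorem~\ref{thm:trivial}), and we note that the curvature operators already span the holonomy algebra (Corollary~\ref{cor:span}). In the last section we weaken the hypothesis of their holonomy result for step three (Proposition~\ref{prop:q}). No result of \cite{ABB} is used in the proofs.

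\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected Lie group of dimension $4n>0$. Its Lie algebra $\g$ is viewed as the space of left-invariant vector fields. We write $\z$ for the center and $\g^1=[\g,\g]$ for the commutator ideal. We call $\g$ and $G$ \emph{2-step nilpotent} if $\g^1\subset\z$, so the abelian case is included.

A \emph{left-invariant hypercomplex structure} on $G$ is a triple of left-invariant integrable complex structures with $J_1J_2=-J_2J_1=J_3$. We identify $\HH$ with the span of $\Id,J_1,J_2,J_3$, and denote by $S^2\subset\HH$ the sphere of imaginary units. For a subspace $V\subset\g$ we put
\[
\HH V=V+J_1V+J_2V+J_3V.
\]
The $\HH$-linear endomorphisms of $\g$ form $\mathfrak{gl}(n,\HH)$, and those of real trace zero form $\mathfrak{sl}(n,\HH)$.

By uniqueness, the Obata connection $\nabla$ is left-invariant, so every $X\in\g$ gives an endomorphism $\nabla_X$ of $\g$. We shall use only its two defining properties,
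\begin{equation}\label{eq:obata}
\nabla_XY-\nabla_YX=[X,Y],\qquad \nabla_XJ_\alpha Y=J_\alpha\nabla_XY\quad(\alpha=1,2,3).
\end{equation}
The curvature is $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$. The parallel left-invariant vector fields form the subspace
\[
\p=\{Y\in\g\mid \nabla_XY=0\text{ for all }X\in\g\},
\]
and $\HH\p=\p$ by \eqref{eq:obata}.

\begin{lemma}\label{lem:T}
Let $\g$ be any hypercomplex Lie algebra. For $X\in\g$ define $T_X\colon\g\to\g$ by $T_XY=[J_1X,Y]-J_1[X,Y]$. Then:
\begin{enumerate}
\item[$(1)$] $T_X$ commutes with $J_1$;
\item[$(2)$] $\nabla_X\g\subset\HH(T_X\g)$;
\item[$(3)$] $\z\cap J_1\z\subset\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Express both brackets through \eqref{eq:obata}. The terms $\nabla_YJ_1X$ and $J_1\nabla_YX$ cancel, leaving
\[
T_X=\nabla_{J_1X}-J_1\nabla_X.
\]
Since $\nabla_{J_1X}$ and $\nabla_X$ are $\HH$-linear, this gives (1), and also
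\begin{equation}\label{eq:commutator}
J_2T_X-T_XJ_2=(J_1J_2-J_2J_1)\nabla_X=2J_3\nabla_X,
\end{equation}
which gives (2). If $W$ and $J_1W$ are central, then $T_W=0$, so $\nabla_W=0$ by (2). Hence $\nabla_XW=\nabla_WX=0$ for all $X$, which is (3).
\end{proof}

Any $J\in S^2$ is the first member of a quaternionic triple in $S^2$, and all such triples have the same Obata connection. The lemma therefore holds with $J$ in place of $J_1$.

\begin{remark}
The operator $T_X$ equals $-2J_1\bar\partial_X$, where $\bar\partial$ is the Dolbeault operator of the tangent bundle of $(G,J_1)$. Written out in brackets, \eqref{eq:commutator} is Soldatenkov's formula for the Obata connection \cite[Section 2.2]{Sol}. For central $X$, statement (1) is a familiar consequence of integrability, used in \cite[Section 2]{ABB} following \cite{Bar}.
\end{remark}

\section{The values of the Obata curvature}\label{sec:curvature}

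We now apply Lemma~\ref{lem:T} in the 2-step case.

\begin{proposition}\label{prop:values}
Let $\g$ be a 2-step nilpotent hypercomplex Lie algebra. For all $X,Y\in\g$:
\begin{enumerate}
\item[$(1)$] $\nabla_X\g\subset\HH\g^1\subset\HH\z$;
\item[$(2)$] $\nabla_X(\HH\z)\subset\p$;
\item[$(3)$] $R(X,Y)\g\subset\p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By definition $T_X\g\subset\HH\g^1$, so Lemma~\ref{lem:T}(2) applies.

(2) Let $Z\in\z$. Then $T_Z=\ad_{J_1Z}$. Its image consists of brackets, so it is central, and it is $J_1$-invariant by Lemma~\ref{lem:T}(1). Thus $T_Z\g\subset\z\cap J_1\z\subset\p$ by Lemma~\ref{lem:T}(3). Now Lemma~\ref{lem:T}(2) gives
\[
\nabla_XZ=\nabla_ZX\in\HH\p=\p,
\]
and (2) follows because $\nabla_X$ is $\HH$-linear.

(3) Since $[X,Y]$ is central, $\nabla_{[X,Y]}W=\nabla_W[X,Y]$ for all $W\in\g$. Therefore
\begin{equation}\label{eq:R}
R(X,Y)W=\nabla_X(\nabla_YW)-\nabla_Y(\nabla_XW)-\nabla_W[X,Y].
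\end{equation}
By (1), each term is a covariant derivative of an element of $\HH\z$. By (2), each term lies in $\p$.
\end{proof}

Inclusions like (1) and (2), with $\HH\g^1$ and $\h$ in place of $\HH\z$ and $\p$, appear in \cite[Lemma 6.5]{ABB}. There they come after the holonomy theorem, reuse the calculations in its proof, and serve to establish geodesic completeness. Proving them first is what makes the curvature formula unnecessary. The same applies to the flatness criterion.

\begin{corollary}[{\cite[Corollary 3.2]{ABB}}]\label{cor:flat}
Let $\g$ be a 2-step nilpotent hypercomplex Lie algebra. If $J\g^1\subset\z$ for some $J\in S^2$, then $\nabla$ is flat.
\end{corollary}

\begin{proof}
We have $\g^1\subset\z\cap J\z\subset\p$ by Lemma~\ref{lem:T}(3). Each term of \eqref{eq:R} is a covariant derivative of an element of $\HH\g^1\subset\p$, so it vanishes.
\end{proof}

\section{Quaternionic solvability}\label{sec:solvable}

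Set $\g_0^\HH=\g$ and $\g_k^\HH=\HH[\g_{k-1}^\HH,\g_{k-1}^\HH]$ for $k\geq1$. One calls $\g$ \emph{$\HH$-solvable} if this series reaches zero. Gorginyan conjectured that every nilpotent hypercomplex Lie algebra is $\HH$-solvable, and proved it for nilmanifolds with flat Obata connection \cite{Gor}. The 2-step case follows at once from the previous section.

\begin{theorem}[{\cite[Theorem 5.4]{ABB}}]\label{thm:solvable}
A 2-step nilpotent hypercomplex Lie algebra satisfies $\g_3^\HH=0$. In particular, $\g_1^\HH\neq\g$.
\end{theorem}

\begin{proof}
For $U,V\in\g_1^\HH\subset\HH\z$, Proposition~\ref{prop:values}(2) gives $[U,V]=\nabla_UV-\nabla_VU\in\p$. Hence $\g_2^\HH\subset\p$. The same formula shows that $[\p,\p]=0$, so $\g_3^\HH=0$. If $\g_1^\HH$ were equal to $\g$, the series would be constant.
\end{proof}

\section{The holonomy algebra}\label{sec:holonomy}

Let $M=\Gamma\backslash G$, where $\Gamma$ is a discrete subgroup. This covers both $G$ itself and its compact quotients. The fields in $\g$, the $J_\alpha$ and $\nabla$ descend to $M$, and every tangent space is identified with $\g$. The holonomy algebra $\hol(\nabla)\subset\mathfrak{gl}(\g)$ is the Lie algebra of the group of parallel transports around null-homotopic loops at a base point. Recall that for a flat connection on a vector bundle all these transports are the identity \cite[Vol.~I, Chapter II, \S9]{KN}.

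\begin{theorem}[{\cite[Theorem 6.1]{ABB}}]\label{thm:holonomy}
Let $G$ be a 2-step nilpotent Lie group of dimension $4n$ with a left-invariant hypercomplex structure, and let $\nabla$ be the Obata connection of $M=\Gamma\backslash G$. Then $AB=0$ for all $A,B\in\hol(\nabla)$. The holonomy algebra is thus a commutative associative algebra with zero product, and it is an abelian Lie subalgebra of $\mathfrak{sl}(n,\HH)$.
\end{theorem}

\begin{proof}
Let $E\subset TM$ be the subbundle spanned by $\p$. It has a parallel frame, so $\nabla$ induces a connection on $TM/E$. The curvature of this connection is $R$ modulo $E$, which vanishes by Proposition~\ref{prop:values}(3). Hence the parallel transport $P$ around a null-homotopic loop is the identity both on $\p$ and on $\g/\p$. As $P$ commutes with the $J_\alpha$, the difference $P-\Id$ belongs to the vector space
\[
\fa=\{A\in\mathfrak{gl}(n,\HH)\mid A\g\subset\p\subset\ker A\}.
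\]
Differentiating at the identity gives $\hol(\nabla)\subset\fa$. Any two elements of $\fa$ have product zero. In particular they commute, and they are nilpotent, hence traceless.
\end{proof}

\begin{remark}
The proof in \cite{ABB} gives $A\g\subset\h\subset\ker A$ for $A\in\hol(\nabla)$, where
\[
\h=(\g^1\cap J_2\g^1)+(J_1\g^1\cap J_3\g^1)=\HH(\g^1\cap J_2\g^1).
\]
The argument above yields this as well. Use Lemma~\ref{lem:T} with $J_2$ in place of $J_1$. Part (3) gives $\h\subset\p$, and part (1) gives $T_Z\g\subset\g^1\cap J_2\g^1$ for $Z\in\z$. So $\h$ can replace $\p$ in Proposition~\ref{prop:values} and in the proof of Theorem~\ref{thm:holonomy}.
\end{remark}

To determine $\hol(\nabla)$ exactly we use, for the only time, the following standard result \cite[Vol.~II, Chapter X, \S4]{KN}. The holonomy algebra of a left-invariant connection is the smallest subspace of $\mathfrak{gl}(\g)$ that contains all $R(X,Y)$ and is stable under $A\mapsto[\nabla_U,A]$ for all $U\in\g$.

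\begin{corollary}\label{cor:span}
Under the hypotheses of Theorem~\ref{thm:holonomy}, $\hol(\nabla)=\operatorname{span}\{R(X,Y)\mid X,Y\in\g\}$.
\end{corollary}

\begin{proof}
Put $Z=[X,Y]$. By the proof of Proposition~\ref{prop:values}, the operators $R(X,Y)$ and $\nabla_Z$ take values in $\p$, and so does any product of two covariant derivatives. Hence $\nabla_UR(X,Y)$, $\nabla_U\nabla_Z$ and all products of three covariant derivatives vanish. Since also $[Z,U]=0$,
\[
[\nabla_U,R(X,Y)]=-R(X,Y)\nabla_U=\nabla_Z\nabla_U=R(Z,U).\qedhere
\]
\end{proof}

\subsection{The full holonomy group}

Suppose now that $G$ is simply connected and nilpotent and that $\Gamma$ is a lattice. By Mal'cev's theory \cite{Mal}, $\log\Gamma$ spans $\g$, and the nilmanifold $\Gamma\backslash G$ is a torus exactly when $\g$ is abelian.

\begin{theorem}[{\cite[Theorem 6.9]{ABB}}]\label{thm:trivial}
Let $\Gamma\backslash G$ be a nilmanifold of step at most two with an invariant hypercomplex structure. The full Obata holonomy group is trivial if and only if $\Gamma\backslash G$ is a torus.
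\end{theorem}

\begin{proof}
If $\g$ is abelian, then $\p=\g$ by Lemma~\ref{lem:T}(3), so there is a global parallel frame. Conversely, suppose that the holonomy group is trivial, and let $X\in\log\Gamma$. The loop $t\mapsto\Gamma\exp(tX)$, $0\le t\le1$, has velocity $X$, so its parallel transport is $e^{-\nabla_X}$. Thus $e^{-\nabla_X}=\Id$. Proposition~\ref{prop:values} gives $\nabla_X^3=0$, and the exponential is injective on nilpotent matrices, so $\nabla_X=0$. By linearity this holds for all $X\in\g$, and $\g$ is abelian by \eqref{eq:obata}.
\end{proof}

\section{Beyond step two}\label{sec:beyond}

In \cite[Proposition 7.2(2)]{ABB} the conclusion of Theorem~\ref{thm:holonomy} is obtained without the 2-step hypothesis, provided that $J_\alpha\g^1\subset\z$ for two values of $\alpha$. Such a Lie algebra can be 3-step nilpotent \cite[Example 7.3]{ABB}. Lemma~\ref{lem:T} shows that one value of $\alpha$ is enough. The following statement contains this case, as $q=J_\alpha$, and the 2-step case, as $q=\Id$.

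\begin{proposition}\label{prop:q}
Let $G$ be a Lie group with a left-invariant hypercomplex structure. If $q\g^1\subset\z$ for some nonzero $q\in\HH$, then the conclusions of Theorem~\ref{thm:holonomy} hold.
\end{proposition}

\begin{proof}
Let $Z\in\z$ and $J\in S^2$. The subspace $S=[JZ,\g]$ of $\g^1$ is $J$-invariant, by Lemma~\ref{lem:T}(1) for $J$. So $qS$ is central and invariant under $qJq^{-1}\in S^2$. Lemma~\ref{lem:T}(3) for $qJq^{-1}$ gives $qS\subset\p$, that is, $S\subset\p$. This proves that $[\HH\z,\g]\subset\p$.

For $V\in\HH\z$ we therefore have $T_V\g\subset\p$, and so $\nabla_V\g\subset\p$ by Lemma~\ref{lem:T}(2). It follows that $\nabla_XV=\nabla_VX+[X,V]\in\p$ for all $X\in\g$. By hypothesis $\g^1\subset\HH\z$, and hence $\nabla_Y\g\subset\HH\z$ for all $Y\in\g$, again by Lemma~\ref{lem:T}(2). Thus $\nabla_X\nabla_Y$, $\nabla_Y\nabla_X$ and $\nabla_{[X,Y]}$ all take values in $\p$, and so does $R(X,Y)$. This is all that the proof of Theorem~\ref{thm:holonomy} requires.
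\end{proof}

The argument does not decide whether the Obata holonomy algebra is abelian for every nilpotent hypercomplex Lie group, which is \cite[Question 7.4]{ABB}.

\end{document}
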